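# The dual of the homogeneous weight partition of an arbitrary finite Frobenius ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gluesing-Luerssen proved that the left and right duals of the homogeneous weight partition of a finite Frobenius ring coincide, and asked when this partition is reflexive or self-dual. We determine the dual partition for every finite Frobenius ring and answer both questions. The main step is a multiplicative independence theorem for polynomials built from rank-metric Krawtchouk numbers. It also shows that the spectrum of the unitary Cayley graph of any finite ring determines the ring modulo its radical.

## 1. Introduction

All rings are finite with $1\ne0$. Let $R$ be a Frobenius ring with generating character $\chi$ and normalized homogeneous weight $\omega$. Let $\mathcal P_{\rm hom}$ be the partition of $R$ into level sets of $\omega$.

The *left dual* of a partition $\mathcal P$ puts $b$ and $b'$ in the same block when
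$$\sum_{a\in P}\chi(ab)=\sum_{a\in P}\chi(ab')\quad\text{for all }P\in\mathcal P.$$
The *right dual* uses $\chi(ba)$ instead. A partition is *self-dual* if it equals its dual. It is *reflexive* if it equals its *bidual*, the right dual of its left dual. Reflexive partitions give invertible MacWilliams identities.

We use three general facts from [3]:

- Duality preserves refinement.
- The bidual of $\mathcal P$ refines $\mathcal P$.
- $|\mathcal P|\le|\widehat{\mathcal P}|$, with equality if and only if $\mathcal P$ is reflexive.

### Previous results

The main theorem of Gluesing-Luerssen [1, Thm. 5.12] says that the left and right character sums over the blocks of $\mathcal P_{\rm hom}$ agree. Thus there is a single dual $\widehat{\mathcal P}_{\rm hom}$. That paper computes it for $M_m(\mathbb F_q)$, $M_2(\mathbb F_q)^2$ and $M_2(\mathbb F_q)\times\mathbb F_q$. It leaves open the characterization of the rings for which $\mathcal P_{\rm hom}$ is reflexive or self-dual.

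Products of local rings were treated in [2], where reflexivity is characterized in terms of the orders of the residue fields. Ravagnani [4] gave further formulas for the Krawtchouk coefficients of such rings. Bariffi, Cavicchioni and Weger [5] studied coarsest reflexive partitions for the homogeneous metric over chain rings. To my knowledge, the general problem has remained open.

### New results

For any finite ring $R$, put
$$J=\operatorname{rad}R,\qquad S=R/J=\prod_{i=1}^tM_{m_i}(\mathbb F_{q_i}),$$
and write $\bar b$ for the image of $b$ in $S$. The $i$th factor has *type* $\tau_i=(q_i,m_i)$, and $n_\tau$ denotes the number of factors of type $\tau$. The *profile* $\operatorname{prof}(x)$ of $x\in S$ records, for each $\tau$ and $s$, how many components of type $\tau$ have rank $s$.

Two types are exceptional. Write
$$S=\mathbb F_2^{\,n}\times M_2(\mathbb F_2)^k\times T,$$
where $T$ has no factor $\mathbb F_2$ or $M_2(\mathbb F_2)$. Correspondingly write $\bar b=(\beta,(B_1,\dots,B_k),y)$.

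If $n=0$, set $\theta(b)=\operatorname{prof}(\bar b)$. If $n\ge1$, set
$$\theta(b)=\begin{cases}
\bigl(0,\ \#\{i:B_i\ne0\},\ \operatorname{prof}(y)\bigr)&\text{if }\beta=(0,\dots,0),\\
\bigl(1,\ \#\{i:B_i\text{ invertible}\},\ \operatorname{prof}(y)\bigr)&\text{if }\beta=(1,\dots,1),\\
*&\text{otherwise.}
\end{cases}$$

**Theorem A.** *Let $R$ be any finite Frobenius ring.*

1. *In both the left and the right dual of $\mathcal P_{\rm hom}$, the set $\{0\}$ is a block, and nonzero $b,b'$ lie in the same block if and only if $\theta(b)=\theta(b')$.*
2. *The partition $\widehat{\mathcal P}_{\rm hom}$ is always reflexive. The bidual of $\mathcal P_{\rm hom}$ is the coarsest reflexive refinement of $\mathcal P_{\rm hom}$.*

For $e\in\mathbb Z^m$, put $\|e\|=\frac12\sum_{j=0}^m|e_{j+1}-e_j|$, where $e_0=e_{m+1}=0$. An *admissible family* on $S$ (or on $T$) assigns to each type $\tau=(q,m)$ occurring there a vector $e_\tau\in\mathbb Z^m$ with $\|e_\tau\|\le n_\tau$.

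**Theorem B.** *Let $R$ be any finite Frobenius ring.*

1. *If $n=0$, then $\mathcal P_{\rm hom}$ is reflexive if and only if no nonzero admissible family on $S$ satisfies*
$$\prod_{\tau=(q,m)}\ \prod_{j=1}^m(1-q^j)^{e_{\tau,j}}=1.$$
2. *If $n=1$, then $\mathcal P_{\rm hom}$ is reflexive if and only if no nonzero pair $(f,e)$, with $f\in\mathbb Z$, $|f|\le k$ and $e$ admissible on $T$, satisfies*
$$3^f\prod_{\tau=(q,m)}\ \prod_{j=1}^m(q^j-1)^{e_{\tau,j}}=1.$$
3. *If $n\ge2$, then $\mathcal P_{\rm hom}$ is not reflexive.*
4. *$\mathcal P_{\rm hom}$ is self-dual if and only if one of the following holds:*
   - *$R$ is semisimple, $\mathcal P_{\rm hom}$ is reflexive, and $nk=0$;*
   - *$R$ is local and $\operatorname{soc}R=J\neq0$.*

Part 3 also follows from [1, Cor. 4.3]. The local rings in part 4, such as $\mathbb Z/4$, are exceptions to the statement in the introduction of the arXiv version of [2] that self-duality forces semisimplicity.

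For rings of prime-power order, the equations in Theorem B can be solved completely. Say that distinct types $(q,m)$ and $(q',m')$ *overlap* if $\{q,q^2,\dots,q^m\}$ meets $\{q',q'^2,\dots,q'^{m'}\}$.

**Theorem C.** *Let $R$ be a Frobenius ring whose order is a power of the prime $p$. Then $\mathcal P_{\rm hom}$ is reflexive if and only if both of the following hold.*

1. *No two types of $S$ overlap, except possibly $\mathbb F_2$ and $M_2(\mathbb F_2)$.*
2. *$S$ has none of the following direct factors.*
   - *For $p\ge5$: the list is empty.*
   - *For $p=3$: $M_m(\mathbb F_3)^4$ with $m\ge2$, and $\mathbb F_3^3\times M_m(\mathbb F_9)$ with $m\ge1$.*
   - *For $p=2$: $M_m(\mathbb F_2)^2$ with $m\ne2$; $M_2(\mathbb F_2)^2$ if $n=0$; and*
$$M_m(\mathbb F_4)^3\times\mathbb F_8\ \ (m\ge3),\qquad A^2\times M_m(\mathbb F_8)^2\ \ (m\ge2),\qquad A^2\times\mathbb F_8\times M_m(\mathbb F_{64})\ \ (m\ge1),\tag{1}$$
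*where $A$ is $M_2(\mathbb F_2)$ or $M_l(\mathbb F_4)$ with $l\ge1$.*

For example, for a split Frobenius algebra over $\mathbb F_q$ with $q\ge4$, the partition is reflexive exactly when all simple modules have the same dimension.

The last result needs no Frobenius hypothesis. The *unitary Cayley graph* $G_R$ has vertex set $R$, with $a,b$ adjacent when $a-b\in R^*$. Kiani and Molla Haji Aghaei [6] proved that $G_R\cong G_{R'}$ implies $R/\operatorname{rad}R\cong R'/\operatorname{rad}R'$ when both rings are commutative, or when one is a matrix ring over a field. We remove these hypotheses and use only the spectrum.

**Theorem D.** *Let $R,R'$ be arbitrary finite rings.*

1. *$G_R$ and $G_{R'}$ are cospectral if and only if $|R|=|R'|$ and $R/\operatorname{rad}R\cong R'/\operatorname{rad}R'$. In that case the graphs are isomorphic.*
2. *Elements $b,b'\in R$ have the same number of representations as an ordered sum of $i$ units, for every $i\ge1$, if and only if $\theta(b)=\theta(b')$.*

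## 2. A product formula

For $x\in S$ with component ranks $r_i$, put
$$N(x)=\prod_{i=1}^t\ \prod_{j=m_i-r_i+1}^{m_i}(1-q_i^j).$$
Suppose $R$ is Frobenius, and let $\psi:\operatorname{soc}R\to S$ be an isomorphism of left, or of right, $R$-modules. By [1, Thms. 2.5 and 4.2, Rem. 2.6],
$$\omega(a)=1-\frac1{N(\psi(a))}\quad(a\in\operatorname{soc}R),\qquad \omega(a)=1\quad(a\notin\operatorname{soc}R).\tag{2}$$

Choose nontrivial additive characters $\chi_i$ of $\mathbb F_{q_i}$. Then $\chi_0(x)=\prod_i\chi_i(\operatorname{tr}x_i)$ is a generating character of $S$ with $\chi_0(xy)=\chi_0(yx)$ [1, Thm. 5.7]. For any finite ring $R$, any $b\in R$ and any integer $d\ne0$, define
$$\kappa_d(b)=\sum_{x\in S,\ N(x)=d}\chi_0(\bar bx).$$

The following reduction uses the argument of [1, Thm. 5.12].

**Lemma 1.** *Let $R$ be Frobenius. In either dual of $\mathcal P_{\rm hom}$, the set $\{0\}$ is a block. Nonzero $b,b'$ share a block if and only if $\kappa_d(b)=\kappa_d(b')$ for all $d$.*

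*Proof.* Let $P_d=\{a:\omega(a)=1-1/d\}$, and take $\psi$ left linear. The kernel of $\chi\circ\psi^{-1}$ contains no nonzero left ideal, so this is a generating character of $S$. It therefore equals $x\mapsto\chi_0(xu)$ for some $u\in S^*$.

Thus $\chi(ba)=\chi_0(\bar b\,\psi(a)u)$ for $a\in\operatorname{soc}R$. Multiplication by $u$ preserves $N$, so (2) gives $\sum_{a\in P_d}\chi(ba)=\kappa_d(b)$. A right linear $\psi$ gives $\sum_{a\in P_d}\chi(ab)=\kappa_d(b)$ in the same way.

The only other possible block is $R\setminus\operatorname{soc}R$. The character sum over all of $R$ is $|R|$ for $b=0$ and $0$ otherwise. Both assertions follow. ∎

For a type $\tau=(q,m)$, let $K_r(s)$ be the sum of the trace character of $bx$ over all $x\in M_m(\mathbb F_q)$ of rank $r$, where $b$ has rank $s$. Delsarte [7, (A10)] proved
$$K_r(s)=\sum_{j=0}^r(-1)^{r-j}q^{jm+\binom{r-j}2}{m-j\brack m-r}_q{m-s\brack j}_q.$$
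In particular,
$$K_0(s)=1,\qquad K_1(s)=\frac{q^{2m-s}-2q^m+1}{q-1}.\tag{3}$$
The exponent $jm+\binom{r-j}2$ is strictly increasing in $j$, and ${m\brack m-r}_q\equiv1\pmod q$. Hence
$$K_r(s)=q^{\binom r2}\cdot(\text{an integer prime to }q).\tag{4}$$

We work in the unique factorization domain $\mathbb C[X_\ell:\ell\text{ prime}]$. For a positive integer $d=\prod\ell^{a_\ell}$, write $\langle d\rangle=\prod X_\ell^{a_\ell}$. For $\varepsilon=\pm1$, define
$$F^\varepsilon_{\tau,s}=\sum_{r=0}^m\varepsilon^rK_r(s)\langle D_r\rangle,\qquad D_r=\prod_{j=m-r+1}^m(q^j-1).$$
Both $N$ and $\chi_0$ factor over the components of $S$. So if $\bar b$ has component ranks $s_i$, then
$$\Phi^\varepsilon(b):=\sum_{d\ge1}\bigl(\kappa_d(b)+\varepsilon\kappa_{-d}(b)\bigr)\langle d\rangle=\prod_{i=1}^tF^\varepsilon_{\tau_i,s_i}.\tag{5}$$
The pair $(\Phi^+(b),\Phi^-(b))$ and the numbers $\kappa_d(b)$ determine each other. We must therefore decide when two products of the form (5) coincide.

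## 3. Multiplicative independence

For $\tau\ne(2,1)$, the polynomial $F^\varepsilon_{\tau,s}$ has constant term $1$. Call $(q,m)$ *small* if $m=1$ or $(q,m)\in\{(2,2),(3,2)\}$, and *large* otherwise. We first show that the polynomials of large type are irreducible.

Let $L_q$ be the group of finitely supported integer sequences $(e_j)_{j\ge1}$ with $\prod_j(q^j-1)^{e_j}=1$. Let $\delta_j$ denote the $j$th unit vector.

**Lemma 2.** *We have $L_q=0$ for $q\ge4$, while*
$$L_3=\mathbb Z(3\delta_1-\delta_2),\qquad L_2=\mathbb Z\delta_1+\mathbb Z(2\delta_2+\delta_3-\delta_6).$$

*Proof.* The displayed vectors are relations, since $2^3=8$, $2-1=1$ and $3^2\cdot7=63$. Let $e\in L_q$. If $q=2$, subtract multiples of the displayed relations to arrange $e_1=e_6=0$.

By Zsigmondy's theorem [8], if $j\ge3$ and $(q,j)\ne(2,6)$, then $q^j-1$ has a prime factor dividing no $q^i-1$ with $1\le i<j$. Considering the largest $j$ with $e_j\ne0$, we see that $e$ is supported on $\{1,2\}$. Hence
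$$(q-1)^{e_1+e_2}(q+1)^{e_2}=1.$$
For $q=2$ this gives $e_2=0$, and for $q=3$ it gives $e_1=-3e_2$. For $q\ge4$, a nonzero solution would force $q-1$ and $q+1$ to have the same prime divisors. Both would then be powers of $2$, which is impossible. ∎

Call an exponent vector of a polynomial *free* if it lies outside the affine hull of the other exponent vectors. The next lemma is a form of the classical irreducibility of Fermat-type polynomials.

**Lemma 3.** *A complex polynomial $F$ with nonzero constant term, at least three terms, and at least two free exponent vectors is irreducible.*

*Proof.* Say $F$ involves $h$ variables. Let $v,v'$ be free exponents and $w$ a third exponent. Let $W$ be the rational span of the vectors $u-w$, where $u$ runs over the exponents other than $v,v'$. Then $v-w$ and $v'-w$ are linearly independent modulo $W$.

Extend $v-w$, $v'-w$ and a basis of $W$ to a basis of $\mathbb Q^h$. Divide this basis by a positive integer $a$, chosen so that the lattice it generates contains $\mathbb Z^h$. In the Laurent polynomial ring of this lattice,
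$$X^{-w}F=c\,y_1^a+c'y_2^a+g(y_3,\dots,y_h),\qquad cc'g\ne0.$$

Over $\mathbb C(y_3,\dots,y_h)$, the polynomial $c'y_2^a+g$ is nonconstant and squarefree. By Eisenstein's criterion, the right side is irreducible over this field. Its leading coefficient in $y_1$ is a unit, so it is irreducible in $\mathbb C[y_3^{\pm1},\dots,y_h^{\pm1}][y_1,y_2]$. It remains irreducible after inverting $y_1$ and $y_2$.

Hence in any factorization $F=F_1F_2$, one factor is a scalar multiple of a monomial. That factor is constant because $F(0)\ne0$. ∎

**Lemma 4.** *Fix $\varepsilon$ and let $\tau=(q,m)$ be large. Then $F=F^\varepsilon_{\tau,s}$ is irreducible. It divides no $F^\varepsilon_{\tau',s'}$ with $(\tau',s')\ne(\tau,s)$ and $\tau'\ne(2,1)$.*

*Proof.* The integers $D_r$ are strictly increasing, except that $D_{m-1}=D_m$ when $q=2$. By (4), every $K_r(s)$ is nonzero, and so is $K_{m-1}(s)+\varepsilon K_m(s)$. Thus every monomial $\langle D_r\rangle$ occurs in $F$.

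Let $v_\nu$ be the exponent vector of $\langle D_{m-\nu}\rangle$. The distinct exponents of $F$ are $v_0,\dots,v_m$ if $q\ge3$, and $v_1,\dots,v_m$ if $q=2$. There are at least three.

Consider an affine relation among them: $\sum a_\nu v_\nu=0$ with $a_\nu\in\mathbb Z$ and $\sum a_\nu=0$. Then $e_j=\sum_{\nu<j}a_\nu$ defines an element of $L_q$ supported on $\{1,\dots,m\}$, with $e_1=0$ if $q=2$. Setting $e_0=0$, we have $a_\nu=e_{\nu+1}-e_\nu$. Lemma 2 now gives:

- If $q\ge4$, or if $q=2$ and $3\le m\le5$, all exponents are free.
- If $q=3$ and $m\ge4$, then $v_3$ and $v_4$ are free.
- If $q=2$ and $m\ge7$, then $v_4$ and $v_7$ are free.

In these cases $F$ is irreducible by Lemma 3. Two types remain.

For $\tau=(3,3)$, we have $F=1+X_{13}H(X_2)$ with $H\neq0$, which is irreducible.

For $\tau=(2,6)$, we have $F=H_0+X_{31}H_1$, where $H_0=1+\varepsilon K_1(s)X_3^2X_7$ and $H_1$ does not involve $X_{31}$. The polynomial $H_0$ is irreducible. It does not divide $H_1$, because setting $X_5=0$ turns $H_1$ into the nonzero term $K_2(s)X_3^2X_7$. Hence $F$ is irreducible.

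We turn to the second assertion. By Lemma 2, no nonzero element of $L_q$ is supported on $\{m-1,m\}$. So $v_m,v_{m-1},v_{m-2}$ are not collinear. A polynomial of small type $\tau'\neq(2,1)$ is a binomial or is univariate, so its exponents are collinear. The same holds for its divisors, because Newton polytopes add under multiplication. Thus $F$ does not divide it.

If $\tau'$ is large, divisibility forces equality, since both polynomials are irreducible with constant term $1$. But the monomials of $F$ determine $D_1=q^m-1$ and $D_2/D_1=q^{m-1}-1$, and hence $q$ and $m$. The coefficient of $\langle D_1\rangle$ then determines $s$, by (3). ∎

We now list the polynomials of small type. For fields,
$$F^\varepsilon_{(q,1),0}=1+\varepsilon(q-1)\langle q-1\rangle,\qquad F^\varepsilon_{(q,1),1}=1-\varepsilon\langle q-1\rangle.\tag{6}$$

For $\tau=(2,2)$, the pairs $(K_1(s),K_2(s))$ for $s=0,1,2$ are $(9,6)$, $(1,-2)$, $(-3,2)$. This gives
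$$\begin{array}{c|ccc}
 &s=0&s=1&s=2\\\hline
F^+_{(2,2),s}&1+15X_3&1-X_3&1-X_3\\
F^-_{(2,2),s}&1-3X_3&1-3X_3&1+5X_3
\end{array}\tag{7}$$

For $\tau=(3,2)$, put $Z=\varepsilon X_2$. The polynomials for $s=0,1,2$ are
$$\begin{aligned}
1+32Z^3+48Z^4&=(1+2Z)^2(1-4Z+12Z^2),\\
1+5Z^3-6Z^4&=(1-Z)(1+2Z)(1-Z+3Z^2),\\
1-4Z^3+3Z^4&=(1-Z)^2(1+2Z+3Z^2).
\end{aligned}\tag{8}$$

**Proposition 5.** *Fix $\varepsilon$, and put $s_+=0$ and $s_-=2$. Suppose*
$$\prod_{\tau\ne(2,1)}\ \prod_s\bigl(F^\varepsilon_{\tau,s}\bigr)^{a_{\tau,s}}=1,$$
*where the exponents are integers and only finitely many are nonzero.*

1. *If $\sum_sa_{\tau,s}=0$ for every $\tau$, then $a_{\tau,s}=0$ for all $\tau\ne(2,2)$, and $a_{(2,2),s_\varepsilon}=0$.*
2. *If $\varepsilon=+1$ and $a_{\tau,s}=0$ whenever $s>0$, then all exponents vanish.*

*Proof.* By Lemma 4 and unique factorization, the exponents of all large types vanish.

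Suppose a linear polynomial $X_\ell-c$ divides one of the polynomials (6) with $q\ge3$. Substituting $X_\ell=c$ shows that $q-1$ is a power of $\ell$ and that $|c|\in\{1,1/\ell\}$.

The quadratics in (8) have six distinct nonreal roots, of absolute value $12^{-1/2}$ or $3^{-1/2}$. So each polynomial in (8) has a linear factor dividing none of the other polynomials in the product. Hence the exponents of type $(3,2)$ vanish.

Likewise, the root $-1/15$ or $-1/5$ in (7) shows that $a_{(2,2),s_\varepsilon}=0$. The other two polynomials of type $(2,2)$ are equal. They cancel in case 1 and are absent in case 2.

Only fields remain. Suppose $q\ge3$ is least with $(a_{(q,1),0},a_{(q,1),1})\ne(0,0)$, and expand the product as a formal power series. Every nonconstant monomial that arises is $\langle d\rangle$, where $d$ is a product of integers $q'-1\ge q-1\ge2$. So the coefficient of $\langle q-1\rangle$ is
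$$\varepsilon\bigl((q-1)a_{(q,1),0}-a_{(q,1),1}\bigr),$$
and this must be zero. Under either hypothesis both exponents then vanish, a contradiction. ∎

## 4. Proof of Theorem A

**Proposition 6.** *In any finite ring, $\kappa_d(b)=\kappa_d(b')$ for all $d$ if and only if $\theta(b)=\theta(b')$.*

*Proof.* Let $G^\varepsilon(b)$ be the product (5) with the factors of type $(2,1)$ omitted. Apply Proposition 5(1) to the difference of the profiles of $\bar b$ and $\bar b'$, and use (7) for the converse. With $\bar b=(\beta,B,y)$ and $\bar b'=(\beta',B',y')$, we obtain:

- $G^+(b)=G^+(b')$ if and only if $\operatorname{prof}(y)=\operatorname{prof}(y')$ and $B,B'$ have equally many zero components.
- $G^-(b)=G^-(b')$ if and only if $\operatorname{prof}(y)=\operatorname{prof}(y')$ and $B,B'$ have equally many invertible components.

If $n=0$, then $\Phi^\varepsilon=G^\varepsilon$. The two conditions together say that $\bar b$ and $\bar b'$ have the same profile.

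If $n\ge1$, then $F^\varepsilon_{(2,1),s}=1+\varepsilon(-1)^s$ gives
$$(\Phi^+(b),\Phi^-(b))=\begin{cases}(2^nG^+(b),\,0)&\text{if }\beta=(0,\dots,0),\\(0,\,2^nG^-(b))&\text{if }\beta=(1,\dots,1),\\(0,0)&\text{otherwise.}\end{cases}$$
Since $G^\pm(b)\ne0$, the claim follows. ∎

Lemma 1 and Proposition 6 prove Theorem A(1).

For part 2, let $W$ be the space of complex functions on $S$ that depend only on $\theta$. We claim that $W$ is closed under additive convolution.

The profile classes of a semisimple ring are the orbits of a group of additive automorphisms. This group is generated by left and right multiplication by units and by permutations of factors of equal type. So functions of the profile are closed under convolution. This proves the claim for $n=0$. It also applies to the space $W_T$ of functions of the profile on $T$.

Now let $n\ge1$. On $M_2(\mathbb F_2)$, let $z$ and $g$ be the indicator functions of $\{0\}$ and of the units. Put
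$$V_0=\operatorname{span}(z,\mathbf 1),\qquad V_1=\operatorname{span}(g,\mathbf 1).$$
The Fourier transform of $g$ is $6$ at zero and $\pm2$ elsewhere, so $g*g=4z+2\cdot\mathbf 1$. Hence $V_i*V_j\subseteq V_{i+j}$, with indices modulo $2$.

Let $\eta_0,\eta_1$ be the indicator functions of the two constant vectors in $\mathbb F_2^n$. By the definition of $\theta$,
$$W=\bigl(\eta_0\otimes\operatorname{Sym}^kV_0+\eta_1\otimes\operatorname{Sym}^kV_1\bigr)\otimes W_T+\mathbb C\mathbf 1,$$
where $\operatorname{Sym}^k$ denotes symmetric tensors. Since $\eta_i*\eta_j=\eta_{i+j}$ and the constants form a convolution ideal, the claim follows.

Let $V$ be the space of functions on $R$ that are constant on the blocks of $\widehat{\mathcal P}_{\rm hom}$. By part 1, it is spanned by the indicator of $\{0\}$ and the pullbacks of functions in $W$. Pullback respects convolution up to the factor $|J|$, so $V$ is a unital convolution algebra.

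The Fourier transform of $V$ is then a unital subalgebra of $\mathbb C^R$ under pointwise multiplication. Such a subalgebra consists of all functions constant on the blocks of a partition with $\dim V$ blocks. By definition, this partition is the dual of $\widehat{\mathcal P}_{\rm hom}$. Thus $\widehat{\mathcal P}_{\rm hom}$ has as many blocks as its dual, and so is reflexive.

Its dual is therefore a reflexive refinement of $\mathcal P_{\rm hom}$. Any reflexive refinement of $\mathcal P_{\rm hom}$ equals its own bidual, and so refines the bidual of $\mathcal P_{\rm hom}$. ∎

## 5. Proof of Theorem B

Put $\iota=1$ if $J\ne0$, and $\iota=0$ otherwise. We have $\theta(b)=\theta(0)$ exactly when $b\in J$. Also $\operatorname{soc}R=R$ exactly when $J=0$. So (2) and Theorem A give
$$|\mathcal P_{\rm hom}|=|N(S)|+\iota,\qquad|\widehat{\mathcal P}_{\rm hom}|=|\theta(R)|+\iota.$$
Reflexivity is therefore equivalent to $|N(S)|=|\theta(R)|$.

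We next describe differences of profiles. Fix a type $\tau=(q,m)$, and let $c_j$ count the components of that type with nullity less than $j$. The vector $(c_1,\dots,c_m)$ determines this part of the profile, which contributes $\prod_j(1-q^j)^{c_j}$ to $N$.

For two profiles, put $e=c-c'$. Their numbers of components of nullity $\nu$ differ by $e_{\nu+1}-e_\nu$, for $0\le\nu\le m$. An integer vector with sum zero is a difference of two nonnegative integer vectors with sum $n_\tau$ exactly when its positive entries sum to at most $n_\tau$. Hence the possible differences $e$ are exactly those with $\|e\|\le n_\tau$.

**Parts 1–3.** If $n=0$, reflexivity means that $N$ separates profiles. By the preceding description, this is the condition in part 1.

If $n\ge1$, note that $N$ takes the values $\pm1$ on $\mathbb F_2$ and the values $1,-3,3$ on $M_2(\mathbb F_2)$. Therefore
$$N(S)=\{\pm3^i|N(y)|:0\le i\le k,\ y\in T\}.$$
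Let $\rho$ be the number of profiles of $T$. For $n=1$ we have $|\theta(R)|=2(k+1)\rho$. So reflexivity means that $(i,\operatorname{prof}(y))\mapsto3^i|N(y)|$ is injective, which is the condition in part 2. For $n\ge2$ we have $|\theta(R)|=2(k+1)\rho+1>|N(S)|$, which proves part 3.

**Part 4.** By Theorem A, the dual block containing $1$ is $R^*$.

Suppose $J\ne0$. The block of $\mathcal P_{\rm hom}$ containing $1$ is $R\setminus\operatorname{soc}R$. Self-duality therefore forces the nonunits to form the ideal $\operatorname{soc}R$, so $R$ is local with $J=\operatorname{soc}R$. Conversely, for such a ring both partitions have the blocks $\{0\}$, $J\setminus\{0\}$ and $R^*$.

Suppose $J=0$ and $nk\ne0$. In the identity element, replace one $\mathbb F_2$-component by $0$ and one $M_2(\mathbb F_2)$-component by a matrix of rank one. This leaves $N$ unchanged, since $(-1)\cdot3=1\cdot(-3)$. So a nonunit has the same weight as $1$, and $\mathcal P_{\rm hom}$ is not self-dual.

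Finally suppose $J=0$ and $nk=0$. Self-duality implies reflexivity. Conversely, if $\mathcal P_{\rm hom}$ is reflexive, then $n\le1$, so $\theta$ determines the profile and hence $N$. Thus $\widehat{\mathcal P}_{\rm hom}$ refines $\mathcal P_{\rm hom}$. They have equally many blocks, so they are equal. ∎

## 6. Proof of Theorem C

If $n\ge2$, the partition is not reflexive and the excluded factor $\mathbb F_2^2$ occurs. So assume $n\le1$.

Call a nonzero solution in Theorem B(1) or B(2) an *obstruction*. Say that the coordinate $e_{(q,m),j}$ *carries* the power $q^j$. When $n=1$ and $k\ge1$, say also that $f$ carries the power $4$. We use the facts $\|\delta_j\|=1$, $\|ce\|=|c|\,\|e\|$ and $|e_j|\le\|e\|$.

**Condition 1 is necessary.** If two coordinates carry the same power, the values $1$ and $-1$ in these coordinates give an obstruction. This handles every forbidden overlap when $n=0$. It also does so when $n=1$, unless $T$ has a type $(2,m)$. In that case $e_{(2,m)}=\delta_1$ is an obstruction.

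Now assume condition 1. Each power $p^j$ is carried by at most one coordinate. So an obstruction is a nonzero $E\in L_p$, supported on carried powers, that satisfies the size bounds of Theorem B. If $n=0$, the sign also requires $\sum_jE_j$ to be even. We apply Lemma 2.

**The case $p\ge5$.** Here $L_p=0$, so there is no obstruction.

**The case $p=3$.** The parity condition is automatic, and it suffices to test $E=3\delta_1-\delta_2$. If a type $(3,m)$ with $m\ge2$ occurs, it carries both $3$ and $9$, and $\|(3,-1,0,\dots,0)\|=4$. Otherwise an obstruction exists exactly when there are at least three factors $\mathbb F_3$ and some type $(9,m)$ occurs. These are the two excluded families.

**The case $p=2$.** Write $E=a\delta_1+c(2\delta_2+\delta_3-\delta_6)$.

First suppose that $n=0$ and a type $(2,m)$ occurs. Then $m\ge2$, and $a$ must be even. If this type is repeated, $2\delta_1$ is an obstruction, and an excluded factor occurs. If it is not repeated, then $|a|\le1$ and $|2c|\le1$, so $E=0$. In this situation condition 1 also rules out every factor in the list, as required.

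In all other cases no coordinate carries the power $2$, and the only listed factors that can occur are those in (1). So $a=0$, the parity condition is automatic, and it suffices to test $E=2\delta_2+\delta_3-\delta_6$.

The power $4$ must be carried by $A=M_l(\mathbb F_4)$, or by $A=M_2(\mathbb F_2)$ through $f$. In either case $A$ needs multiplicity at least $2$. The power $8$ must be carried by a type over $\mathbb F_8$. There are three possibilities for the power $64$.

- It is carried by a type $(4,m)$ with $m\ge3$. Then the type over $\mathbb F_8$ is $(8,1)$. Since $\|(2,0,-1,0,\dots,0)\|=3$, an obstruction exists exactly when $M_m(\mathbb F_4)^3\times\mathbb F_8$ is a factor.
- It is carried by a type $(8,m)$ with $m\ge2$. Since $\|(1,-1,0,\dots,0)\|=2$, the corresponding factor is $A^2\times M_m(\mathbb F_8)^2$.
- It is carried by a type $(64,m)$. Then the type over $\mathbb F_8$ is $(8,1)$, and the corresponding factor is $A^2\times\mathbb F_8\times M_m(\mathbb F_{64})$.

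These are exactly the factors in (1). ∎

## 7. Proof of Theorem D

Honold's formula [9] for the homogeneous weight on $S$ is $\omega(x)=1-|S^*|^{-1}\sum_{u\in S^*}\chi_0(xu)$. Together with (2), it gives
$$\sum_{u\in S^*}\chi_0(xu)=\frac{|S^*|}{N(x)}.\tag{9}$$
These numbers, for $x\in S$, are the eigenvalues of $G_S$.

**Part 1.** An element of $R$ is a unit exactly when its image in $S$ is a unit. So the adjacency matrix of $G_R$ is the Kronecker product of that of $G_S$ with the all-ones matrix of order $|J|$. In particular, $S$ and $|R|$ determine $G_R$ up to isomorphism.

Conversely, the nonzero eigenvalues of $G_R$, with multiplicity, are $|R^*|/N(x)$ for $x\in S$. The largest is $|R^*|$. The spectrum therefore determines $|R|$ and the polynomial
$$\sum_{x\in S}\bigl\langle|N(x)|\bigr\rangle=\Phi^+(0)=2^n\prod_{\tau\ne(2,1)}\bigl(F^+_{\tau,0}\bigr)^{n_\tau}.$$
The constant term determines $n$. Proposition 5(2) then determines every other $n_\tau$, and hence $S$.

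**Part 2.** Let $U_i(b)$ count the representations of $b$ as an ordered sum of $i$ units. Each such representation of $\bar b$ lifts to exactly $|J|^{i-1}$ representations of $b$. Fourier inversion on $S$, together with (9) and $N(-x)=N(x)$, gives
$$U_i(b)=\frac{|R^*|^i}{|R|}\sum_d\kappa_d(b)\,d^{-i}\qquad(i\ge1).$$
By the Vandermonde determinant, the sequences $(U_i(b))_{i\ge1}$ and $(\kappa_d(b))_d$ determine each other. Proposition 6 completes the proof. ∎
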